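# Thermal dark matter at leading chiral order in composite Higgs models with an inert sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complex pseudo-Nambu–Goldstone (pNGB) dark matter, $\Phi$, in composite Higgs gauge theories with a second fermion representation that is inert under the Standard Model. In the $\mathrm{SU}(4)\times\mathrm{SU}(2)\times\mathrm U(1)$ model of Alanne et al., the relic density is set by unknown higher-order coefficients, and the singlet $\Theta$ must be heavier than $\Phi$. We show that neither is needed.

For a CP-conserving vacuum we derive the sharp leading-order bound $\sigma v\le s/(400\sqrt5\,\pi F^4)$, where $F$ is the inert-sector decay constant. It holds for any gauge group and any number of representations, and a thermal relic then requires $m_\Phi\gtrsim1.5\ {\rm TeV}\,(F/{\rm TeV})^2$.

The topological angle allows lighter dark matter. We solve the vacuum alignment at finite angle. With no new fields, the minimal model gives the observed abundance through the $\Theta$ resonance at $m_\Phi\simeq0.24f$, where $f$ is the compositeness scale. This solution lies far below direct-detection limits and predicts a CP-odd Higgs coupling of order $10^{-4}$.

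## 1 Introduction

A confining gauge theory can produce the Higgs boson as a pNGB [2–4], and a larger coset can supply a dark matter (DM) particle as well [5–7]. In most such models the two share a coset. The DM mass and Higgs portal then depend on the coefficients of the radiative potential, and direct detection is restrictive [8, 9], unless the fermion couplings preserve the DM shift symmetry [10].

Alanne, Buarque Franzosi, Frandsen and Rosenlyst [1] built the DM from a separate, inert representation, using the fermion content of Ref. [11]. A $\mathrm U(1)$ symmetry makes it stable. Their relic density comes from double-trace operators with undetermined coefficients. They also imposed $m_\Theta>m_\Phi$ to prevent $\Phi\bar\Phi\to\Theta\Theta$ from erasing the abundance, which gives $m_\Phi\lesssim f/2$ when fermion masses come from four-fermion operators.

Annihilation into a lighter singlet was later studied in composite Higgs models in Refs. [12–14], with a quartic coupling that is a free parameter or depends on unknown coefficients. For confining sectors that leave the Higgs elementary, Redi et al. [15] and Draper et al. [16] showed that the topological angle generates a cubic vertex, through which stable pions can annihilate resonantly. Related work includes Refs. [17, 18]. We take that idea from these papers. The chiral Lagrangian for two representations, including its singlet quartic vertex, is given in Ref. [19].

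Here we obtain three results.

1. A sharp bound on the CP-conserving annihilation rate, valid for the whole class of theories. The rate is too small to justify the condition $m_\Theta>m_\Phi$ in the minimal model.
2. The ground state of the minimal model at finite topological angle, where the Higgs alignment and the singlet phase must be determined together.
3. Thermal solutions that involve no higher-order coefficient and no free portal coupling. In the minimal model the Higgs mass fixes $m_\Phi/f$, and the relic density fixes a CP-odd Higgs coupling.

Section 2 sets up the effective theory and its vacuum. Section 3 treats annihilation, the relic density and experimental tests, and Section 4 concludes. The appendices contain the proof of global stability and a check of kinetic equilibrium.

## 2 The model and the effective description

The gauge group $G_{\rm TC}$ acts on two sets of Weyl fermions. Four fermions $Q$, in a pseudo-real representation, form one weak doublet and two singlets of hypercharge $\pm1/2$. Two fermions $\Lambda$, in a real representation, have only their $G_{\rm TC}$ interactions and a Dirac mass. Further sectors, such as coloured fermions for top partners, may be present.

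The *minimal model* has $G_{\rm TC}=\mathrm{SU}(2)$, with $Q$ fundamental and $\Lambda$ adjoint. As in Ref. [1], we assume that both sectors condense. We write $s_x,c_x,t_x$ for $\sin x,\cos x,\tan x$.

### 2.1 Condensates and the anomaly

Since $\mathrm{SU}(4)/\mathrm{Sp}(4)=S^5$ and $\mathrm{SU}(2)/\mathrm{SO}(2)=S^2$, the condensates take the form

$$\langle QQ\rangle\propto e^{ia_Q}N,\qquad \langle\Lambda\Lambda\rangle\propto e^{ia}\,n ,$$

with real unit vectors $N\in S^5$ and $n\in S^2$. The components $N_{1,\dots,4}$ form the Higgs doublet $H$, and $N_5$ is the singlet $\eta$. The DM field is $\Phi=F(n_1+in_2)/\sqrt2$.

We rotate all phases of the masses into the topological angle $\bar\theta$. This angle is physical when all fermions are massive, and it was not included in Ref. [1]. Integrating out the heavy anomalous singlet imposes [20]

$$\sum_r k_r a_r=\bar\theta \pmod{2\pi},\qquad k_r=N_rT_r,\qquad a_\Lambda\equiv a. \tag{1}$$

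Here $N_r$ counts Weyl fermions, and the index $T_r$ is normalised so that $T_{\rm adj}$ is the dual Coxeter number.

With two sectors one phase remains, and $\delta a_Q=-q\,\delta a$ with $q=k_\Lambda/k_Q$. The leading Lagrangian is

$$\mathcal L=\frac{f^2}{2}(D_\mu N)^2+\frac{F^2}{2}(\partial_\mu n)^2+\frac{F_\Theta^2}{2}(\partial_\mu a)^2-V+\mathcal L_{\rm Yukawa}, \tag{2}$$

and $\Theta=F_\Theta\,\delta a$. The minimal model has $k_Q=2$, $k_\Lambda=4$ and $q=2$.

The formulae below hold for general $F$ and $F_\Theta$. For numerical values we give each phase the decay constant of its own sector, so that $F_\Theta^2=F^2+q^2f^2$. In the minimal model we use

$$F^2=\tfrac12f^2,\qquad F_\Theta^2=\tfrac92f^2 , \tag{3}$$

which is the choice $f_\Lambda=f_\Theta=f$ of Ref. [1].

### 2.2 Interactions between the sectors

Only the $\Lambda$ mass breaks the inert flavour symmetry. At leading order, therefore,

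$$V=-F^2m_0^2\,n_3\cos a+V_{\rm rest}, \tag{4}$$

where $V_{\rm rest}$ does not depend on $n$. This is true for any number of sectors and for all three mechanisms of fermion mass generation in Ref. [1].

Set $n_3=\sqrt{1-2|\Phi|^2/F^2}$ and $a=\bar a+\delta a$, and abbreviate $t_a\equiv\tan\bar a$. Then $m_\Phi^2=m_0^2\cos\bar a$, and the couplings of a DM pair to all other fields are

$$\mathcal L_{\rm int}=m_\Phi^2|\Phi|^2\left(t_a\,\delta a+\tfrac12\delta a^2+\dots\right),\qquad \delta a=\sum_iw_i\phi_i+\dots \tag{5}$$

The $\phi_i$ are the canonically normalised real mass eigenstates, with masses $M_i$.

Two general relations constrain $\bar a$. First, the shift $a\to a+2\pi/k_\Lambda$ preserves Eq. (1) and changes only the first term of Eq. (4). The ground state selects the value that makes this term lowest. Second, $\bar\theta$ can be moved entirely into the same term, which determines the derivative of the vacuum energy $E(\bar\theta)$. Hence

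$$|\bar a|\le\frac{\pi}{k_\Lambda},\qquad F^2m_\Phi^2\,t_a=k_\Lambda\frac{dE}{d\bar\theta}. \tag{6}$$

The cubic vertex is thus present exactly when the vacuum has a nonzero topological charge density. In the minimal model $|t_a|\le1$.

### 2.3 Fermion masses and vacuum alignment

For explicit solutions we take the four-fermion top mass of Ref. [1], with equal vector-like masses for the $Q$ fermions. Then

$$V_{\rm rest}=-f^2\mu^2N_6\cos a_Q-\tfrac12f^2m_\eta^2\sum_{i=1}^4N_i^2 . \tag{7}$$

The first term comes from the $Q$ mass. The second comes from top and gauge loops and is independent of $a_Q$. In the vacuum $N_4=s_\theta$, $N_6=c_\theta$ and $v_{\rm w}=fs_\theta=246$ GeV. The top mass term is proportional to $s_\theta e^{\pm ia_Q}$.

For $0<\theta<\pi/2$, stationarity in $\theta$ and $a$ gives

$$\mu^2\cos\bar a_Q=m_\eta^2c_\theta,\qquad q f^2m_\eta^2c_\theta^2\tan\bar a_Q=F^2m_\Phi^2\,t_a . \tag{8}$$

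In the minimal model take $\bar a,\bar a_Q\ge0$ and $\bar\theta=2\bar a_Q+4\bar a<\pi$. Appendix A proves that this solution is the global minimum whenever $2F^2m_\Phi^2\le f^2m_\eta^2c_\theta^2$. With Eq. (3), this is the entire region $m_\Phi\le m_\Theta$ retained in Ref. [1].

The $\eta$ has mass $m_\eta$. Using Eq. (8), the other second derivatives are

$$V_{\theta\theta}=f^2m_\eta^2s_\theta^2,\qquad V_{aa}=q^2f^2m_\eta^2c_\theta^2+F^2m_\Phi^2,\qquad V_{\theta a}=F^2m_\Phi^2\,t_at_\theta . \tag{9}$$

The $h$–$\Theta$ mixing angle is $\alpha\simeq V_{\theta a}/(fF_\Theta m_\Theta^2)$, which is of order $10^{-3}$ in the solutions below. Neglecting it in the masses,

$$m_h=m_\eta s_\theta,\qquad m_\Theta^2=\frac{q^2f^2m_\eta^2c_\theta^2+F^2m_\Phi^2}{F_\Theta^2}. \tag{10}$$

To leading order in $s_\theta$ we have $N_6=1-|H|^2/f^2$, and the linear couplings of $\Theta$ are

$$\mathcal L\supset\frac{\Theta}{F_\Theta}\left[m_\Phi^2t_a\left(|\Phi|^2-\frac{F^2}{f^2}|H|^2\right)\pm iq\,m_t\,\bar t\gamma_5t\right]. \tag{11}$$

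## 3 Dark matter

For a complex scalar with constant $\sigma v$, the observed abundance requires [21]

$$\sigma_0\simeq4.4\times10^{-26}\ {\rm cm^3\,s^{-1}}=3.8\times10^{-9}\ {\rm GeV}^{-2}.$$

With $x=m_\Phi/T$, the general condition in the standard freeze-out approximation is [22]

$$J\equiv\int_{x_f}^\infty\frac{dx}{x^2}\langle\sigma v\rangle=\frac{\sigma_0}{x_f},\qquad x_f\simeq25 . \tag{12}$$

The cross sections below are derived at tree level from Eq. (2). The relic densities rely in addition on Eq. (12).

### 3.1 Annihilation cross sections

**(i) CP-conserving vacuum.** Suppose that $\bar a=0$ and that the vacuum is also a local minimum of $V_{\rm rest}$. This is the situation considered in Ref. [1]. In the model of Section 2.3 it is equivalent to $\bar\theta=0$, by Eqs. (8) and (9).

There is no cubic vertex, so the only two-body annihilations are $\Phi\bar\Phi\to\phi_i\phi_j$, with amplitudes $m_\Phi^2w_iw_j$. In the centre-of-mass frame,

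$$\sigma v=\frac{m_\Phi^4}{16\pi s}\sum_{i,j}w_i^2w_j^2\,\beta_{ij},\qquad \beta_{ij}^2=\left[1-\frac{(M_i+M_j)^2}{s}\right]\left[1-\frac{(M_i-M_j)^2}{s}\right]. \tag{13}$$

The sum runs over ordered pairs with $M_i+M_j<\sqrt s$.

The vector $w$ that fixes these couplings also enters the singlet masses. By Eq. (4),

$$M_i^2\delta_{ij}=F^2m_\Phi^2\,w_iw_j+\mathcal H_{ij},$$

where $\mathcal H$, the Hessian of $V_{\rm rest}$, is positive semidefinite. In particular $w_i=0$ if $M_i=0$. Let $S=\sum_iw_i^2/M_i^2$, summed over massive states. Contracting both indices with $w_i/M_i^2$ gives $S\ge F^2m_\Phi^2S^2$. Therefore

$$p_i\equiv\frac{F^2m_\Phi^2w_i^2}{M_i^2}\ge0,\qquad\sum_ip_i\le1 . \tag{14}$$

In terms of these weights,

$$\sigma v=\frac{1}{16\pi sF^4}\sum_{i,j}p_ip_j\,M_i^2M_j^2\beta_{ij}.$$

Put $z=(M_i+M_j)^2/s$. Then $M_iM_j\le zs/4$ and $\beta_{ij}\le\sqrt{1-z}$. The maximum of $z^2\sqrt{1-z}$ is $16/(25\sqrt5)$, reached at $z=4/5$. We conclude that

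$$\boxed{\ \sigma v\le\frac{s}{400\sqrt5\,\pi F^4}\ } \tag{15}$$

Equality holds for one singlet with $p=1$ and $M^2=s/5$, so the constant cannot be improved under these assumptions.

The bound does not involve the gauge group, the number of singlets, their decay constants or their mixing. It therefore includes the case of a light coloured sector, which Ref. [1] left open.

It also controls the thermal average, including channels that are closed at rest. In the plasma frame the rate carries an extra factor $s/(4E_1E_2)\le1$. For any isotropic distribution $\langle s\rangle=2m_\Phi^2+2\langle E\rangle^2$, which is below $4.4\,m_\Phi^2$ for $x\ge20$. Avoiding overproduction at leading order thus requires

$$m_\Phi\gtrsim1.5\ {\rm TeV}\left(\frac{F}{\rm TeV}\right)^2 . \tag{16}$$

With a single singlet, Eq. (13) at threshold is

$$\sigma v=\frac{m_\Phi^2\,\beta}{64\pi F_\Theta^4},\qquad \beta=\sqrt{1-m_\Theta^2/m_\Phi^2}. \tag{17}$$

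For the minimal model this gives

$$\frac{\sigma v}{\sigma_0}=0.065\,\beta\left(\frac{m_\Phi}{f}\right)^2\left(\frac{\rm TeV}{f}\right)^2 . \tag{18}$$

The channel can deplete the abundance only if $m_\Phi/f>3.9\,f/{\rm TeV}$. For $f\gtrsim1$ TeV, the condition $m_\Theta>m_\Phi$ and the limit $m_\Phi\lesssim f/2$ can therefore be dropped.

The quartic coupling printed in Ref. [1] is four times ours. Its $\Lambda$ phase is $a=\sqrt2\,\Theta/(3f)$, and expanding $\cos a$ gives $m_\Phi^2|\Phi|^2\Theta^2/(9f^2)$, in agreement with Eq. (5). Even the larger coupling would give $\sigma v<\sigma_0$ for $m_\Phi\le f$ and $f\ge1.2$ TeV.

**(ii) CP-violating vacuum.** For $t_a\ne0$, a singlet of mass $M=(2+b)m_\Phi$ with $b>0$ has the partial width

$$\Gamma_\Phi=\frac{m_\Phi^4t_a^2w^2\beta_\Phi}{16\pi M},\qquad\beta_\Phi=\frac{\sqrt{b(4+b)}}{2+b}. \tag{19}$$

Let $B$ be its branching fraction into SM particles. For a narrow resonance, detailed balance gives

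$$(n_\Phi^{\rm eq})^2\langle\sigma v\rangle=B\,\Gamma_\Phi\,\frac{M^2T}{2\pi^2}K_1(M/T),\qquad n_\Phi^{\rm eq}=\frac{m_\Phi^2T}{2\pi^2}K_2(x).$$

Solving for the rate and expanding at large $x$,

$$\langle\sigma v\rangle=\frac\pi8t_a^2w^2B\beta_\Phi\frac{M}{T}\frac{K_1(M/T)}{K_2(x)^2}\simeq\frac{\sqrt\pi}{4}t_a^2w^2B\sqrt{\frac{b(4+b)}{4+2b}}\;x^{3/2}e^{-bx}. \tag{20}$$

The integral in Eq. (12) is then

$$J=\frac\pi4\,t_a^2w^2B\sqrt{\frac{4+b}{4+2b}}\ {\rm erfc}\sqrt{b\,x_f}\,. \tag{21}$$

The overall mass scale has cancelled, because the cubic coupling is proportional to $m_\Phi^2$. For $\Theta$ we have $w=1/F_\Theta$, and for $b\ll1$ the relic condition becomes

$$\boxed{\ t_a^2\,B\ {\rm erfc}\sqrt{b\,x_f}\simeq\left(\frac{F_\Theta}{72\ {\rm TeV}}\right)^2\ } \tag{22}$$

In the model of Section 2.3, Eq. (11) gives the visible widths for $m_\Theta\gg2m_t$:

$$\Gamma_{t\bar t}=\frac{3q^2m_t^2m_\Theta}{8\pi F_\Theta^2},\qquad\Gamma_{hh+WW+ZZ}=\frac{2F^4}{f^4}\frac{\Gamma_\Phi}{\beta_\Phi}. \tag{23}$$

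Off the pole, with $d=m_\Theta^2/m_\Phi^2-4$, the same channels give at rest

$$\sigma v=\frac{t_a^2}{F_\Theta^4d^2}\left[\frac{3q^2m_t^2}{4\pi}+\frac{F^4}{f^4}\frac{t_a^2m_\Phi^2}{16\pi}\right]. \tag{24}$$

### 3.2 Relic density

**(i) The minimal model.** Equations (3) and (10) tie the resonance to the Higgs mass:

$$\frac{m_\Phi}{f}=\frac{m_h}{v_{\rm w}}\,c_\theta\sqrt{\frac{8}{9(2+b)^2-1}}\simeq0.24 . \tag{25}$$

Given $f$ and $b$, Eq. (22) fixes $t_a$. Equation (8) then fixes $\bar a_Q$ and $\mu$, and Eq. (1) fixes $\bar\theta$.

Table 1 lists three solutions obtained from these closed formulae. All have $B>0.98$ and satisfy the conditions of Appendix A. The required angle is of order one.

| | $f$ [TeV] | $b$ | $m_\Phi$ [GeV] | $m_\Theta$ [GeV] | $t_a$ | $\bar\theta$ | $\sigma_{\rm SI}$ [cm²] | $\tilde\kappa$ |
|---|---|---|---|---|---|---|---|---|
| A | 2.5 | 0.05 | 590 | 1210 | 0.22 | 0.9 | $1\times10^{-52}$ | $1.1\times10^{-4}$ |
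| B | 2.5 | 0.10 | 575 | 1210 | 0.46 | 1.8 | $2\times10^{-51}$ | $2.3\times10^{-4}$ |
| C | 4.0 | 0.05 | 945 | 1940 | 0.35 | 1.4 | $3\times10^{-52}$ | $0.7\times10^{-4}$ |

*Table 1. Thermal solutions of the minimal model. The last two columns are the tree-level results of Eqs. (27) and (28).*

The resonance is also necessary in this region. For $f\ge1.2$ TeV and $m_\Phi\le m_\Theta$, the limit $t_a\le1$ restricts Eq. (24) to $\sigma v\lesssim0.2\,\sigma_0/d^2$. Together with Eq. (22), this confines leading-order solutions to approximately $1.85<m_\Theta/m_\Phi<2.25$, or $0.21<m_\Phi/f<0.27$. The $\Lambda$ mass must be chosen to fall in this window, as for any resonant relic.

**(ii) A theory with a lighter singlet.** When $q$ is small, Eq. (17) suffices without a resonance or CP violation. Consider $G_{\rm TC}=\mathrm{SO}(11)$ with $Q$ in the spinor and $\Lambda$ in the vector representation, a pair that appears in Ref. [23]. This theory is asymptotically free and has the same global symmetry as the minimal model, with $q=1/8$.

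As an illustration, let the squared decay constants scale with the dimension of the representation. Then $F^2=11f^2/64$ and $F_\Theta^2=12f^2/64$. For $f=3$ TeV, Eqs. (10) and (17) give $m_\Phi\simeq3$ TeV and $\beta\simeq0.25$. This solution has $m_\Theta<m_\Phi$. Its precise location depends on the assumed decay constants.

**(iii) Higher orders.** The leading double-trace operator of Ref. [1] has coefficient $c_1/4\pi$. For each real component of $H$ it gives the amplitude $\xi\,s(s-2m_\Phi^2)/(16\pi^2f^2F^2)$, where $\xi=32\pi c_1$. Summing over the doublet,

$$\sigma v_{\rm contact}=\frac{\xi^2m_\Phi^6}{64\pi^5f^4F^4}. \tag{26}$$

The analogous QCD coefficient is of order $10^{-3}$ [24], which corresponds to $\xi\sim1$. To reach $\sigma_0$ with this operator alone at $m_\Phi\le f/2$, the minimal model needs $\xi\gtrsim34\,f/{\rm TeV}$.

At the points of Table 1, Eq. (26) is below $2\times10^{-6}\,\xi^2\sigma_0$. It changes the result by at most a few per cent even for $c_1=1$. The chiral expansion parameter there is $s/(4\pi F)^2\simeq0.003$. In the $\mathrm{SO}(11)$ example the corresponding numbers are $0.05\,\xi^2\sigma_0$ and $0.14$.

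Larger uncertainties come from the freeze-out approximation, the decay constants in Eq. (3), and SM radiative corrections to $m_h=m_\eta s_\theta$. Appendix B checks kinetic equilibrium. We do not rely on Eq. (22) for $b\ll1/x_f$, where annihilation continues after kinetic decoupling.

The lightest hadron with an odd number of $\Lambda$ constituents is also stable. Scaling the baryon estimate of Ref. [18] suggests a DM fraction of order $(F/7\ {\rm TeV})^2$, which we neglect. Including it would raise the required $t_a$ and strengthen Eq. (16).

### 3.3 Experimental searches

**(i) Direct detection.** The DM mass depends on $a$ and the nucleon mass depends on $\theta$:

$$\partial_am_\Phi^2=-m_\Phi^2t_a,\qquad\partial_\theta m_N=f_Nm_N/t_\theta,\qquad f_N\simeq0.3 .$$

Exchange at zero momentum links these through the off-diagonal element $-V_{\theta a}/(f^2F_\Theta^2m_h^2m_\Theta^2)$ of the inverse Hessian. It generates $C|\Phi|^2\bar NN$, with

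$$C=\frac{F^2}{F_\Theta^2}\,\frac{t_a^2\,m_\Phi^4\,f_Nm_N}{f^2m_h^2m_\Theta^2},\qquad\sigma_{\rm SI}=\frac{C^2m_N^2}{4\pi(m_\Phi+m_N)^2}. \tag{27}$$

A loop-sized double-trace correction, $\delta m_\Phi^2=\zeta m_\Phi^2m_\eta^2N_6/(4\pi F)^2$, adds a term of magnitude $\zeta m_\Phi^2f_Nm_N/(4\pi Fv_{\rm w})^2$ to $C$. Alone it would give about $10^{-51}\zeta^2\ {\rm cm}^2$ at the points of Table 1.

For $\zeta\sim1$, both contributions lie more than two orders of magnitude below even the strongest point of the LZ limit of Ref. [25], $2.2\times10^{-48}\ {\rm cm}^2$.

**(ii) Electric dipole moments.** Through its $\Theta$ component, the Higgs acquires the coupling $\tilde\kappa\,(m_t/v_{\rm w})\,h\,\bar t\,i\gamma_5t$. Equations (9) and (11) give

$$|\tilde\kappa|=\frac{qv_{\rm w}\alpha}{F_\Theta}=q\,\frac{F^2}{F_\Theta^2}\frac{m_\Phi^2}{m_\Theta^2}\,s_\theta t_\theta\,t_a . \tag{28}$$

The same $t_a$ sets the relic density. Eliminating it with Eq. (22), we find in the minimal model

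$$|\tilde\kappa|\simeq\frac{0.9\times10^{-4}}{\sqrt{B\,{\rm erfc}\sqrt{b\,x_f}}}\ \frac{\rm TeV}{f}. \tag{29}$$

For $b\ge0.05$, the limit $t_a\le1$ then implies $f\lesssim11$ TeV and $|\tilde\kappa|\gtrsim2\times10^{-5}$.

Reference [26] obtains $|\tilde\kappa|\lesssim0.01$ from $|d_e|<8.7\times10^{-29}\,e\,$cm, assuming an SM electron coupling. Rescaling to the JILA limit of $4.1\times10^{-30}\,e\,$cm [27] gives $|\tilde\kappa|\lesssim5\times10^{-4}$. The points of Table 1 lie below this by factors of two to seven.

This comparison holds only up to a factor of order one. The electron's own CP-odd coupling and the anomalous $\Theta\gamma\gamma$ vertex contribute at the same order, and cancellations are possible. The phase $\bar a_Q$ also shifts the QCD vacuum angle, which we assume to be relaxed by an axion.

**(iii) Colliders and indirect detection.** At points A and B, $\Theta$ is a narrow $t\bar t$ resonance. Its top coupling is $qv_{\rm w}/F_\Theta\simeq0.09$ times that of the SM Higgs. Higgs couplings to vector bosons are reduced by $s_\theta^2/2\simeq0.5\%$.

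DM in present-day haloes is too slow to reach the pole. Equation (24) gives an annihilation rate of about $0.01\,\sigma_0$ or less at all three points.

## 4 Conclusions

At leading chiral order, a pNGB from an inert sector couples to everything else through the phase of its condensate. In a CP-conserving vacuum that also minimises the rest of the potential, the singlet mass matrix bounds the annihilation rate by Eq. (15). Annihilation into singlets is then harmless in the minimal model, and it can set the relic density in theories with a small anomaly ratio $q$.

With a nonzero topological angle, the minimal model of Ref. [1] yields the observed abundance at $m_\Phi\simeq0.24f$, provided the $\Lambda$ mass lies in the resonant window. The strong dynamics enters the predictions only through decay constants, which lattice calculations can extract from two-point functions. The nuclear recoil signal is very small, but the CP violation needed for freeze-out reappears in the Higgs couplings. The electron electric dipole moment is therefore the most promising test.

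## A The global minimum

We take the minimal model with $0\le\bar\theta<\pi$ and a solution of Eq. (8) satisfying the conditions stated below that equation.

Define $u=(\mu^2/m_\eta^2)\cos a_Q$. Equation (7) can be written as

$$V_{\rm rest}=\tfrac12f^2m_\eta^2\left[N_5^2+(N_6-u)^2-u^2-1\right].$$

Its minimum over $N$ is at $N_5=0$, with $N_6=u$ if $|u|\le1$ and $N_6={\rm sgn}\,u$ otherwise. Call the minimum value $W(a_Q)$. This function is even and $\pi$-periodic, and on $[0,\pi/2]$

$$W'(a_Q)=f^2\mu^2\sin a_Q\,\min\{1,u\}. \tag{30}$$

Thus $W$ increases on $[0,\pi/2]$. It is convex on $[0,\pi/4]$, where $W'$ is the minimum of two increasing functions. After minimising over $n$, it remains to minimise

$$U=W(a_Q)-F^2m_0^2|\cos a|$$

subject to $2a_Q+4a=\bar\theta$ modulo $2\pi$.

By periodicity we may take $|a_Q|,|a|\le\pi/2$. The constraint implies $2|a_Q|+4|a|\ge\bar\theta$. Replacing the phases by their absolute values and scaling them down cannot increase $U$. The minimum therefore lies on the segment $2a_Q+4a=\bar\theta$ with $a_Q,a\ge0$. On this segment $a\le\pi/4$.

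On the part with $a_Q\le\pi/4$, $U$ is strictly convex. Our solution is stationary and lies in this part, since Eq. (8) and $2F^2m_\Phi^2\le f^2m_\eta^2c_\theta^2$ give $\tan\bar a_Q\le1/4$. It is therefore the unique minimum there.

Finally, compare any point with $a_Q>\pi/4$ to the endpoint $a_Q=0$. Equation (8) gives $\mu^2\ge m_\eta^2c_\theta$, so Eq. (30) implies $W'\ge f^2m_\eta^2c_\theta^2\sin a_Q\cos a_Q$. The first term of $U$ therefore rises by at least $f^2m_\eta^2c_\theta^2/4$. Since $m_0^2\le\sqrt2\,m_\Phi^2$, the second term falls by at most

$$F^2m_0^2\left(1-\tfrac1{\sqrt2}\right)\le(\sqrt2-1)F^2m_\Phi^2<\tfrac14f^2m_\eta^2c_\theta^2 .$$

Such a point has higher energy than the endpoint. Our solution is thus the global minimum.

## B Kinetic equilibrium

Elastic scattering is not resonant, so kinetic decoupling can occur early [28]. Exchange of $\Theta$ in Eq. (11) generates an interaction $|\Phi|^2|H|^2$ of strength

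$$\lambda=\frac{F^2\,t_a^2\,m_\Phi^4}{f^2F_\Theta^2m_\Theta^2}.$$

As an estimate, we treat $H$ as four scalars with masses $m_j=m_W,m_W,m_Z,m_h$. For a constant amplitude and Boltzmann statistics, the momentum relaxation rate of Ref. [28] is

$$\gamma=\frac{\lambda^2T^2}{6\pi^3m_\Phi^3}\sum_j\left(m_j^2+3m_jT+3T^2\right)e^{-m_j/T}. \tag{31}$$

At point A, $\lambda\simeq7\times10^{-5}$. The rate exceeds the Hubble rate by about $10^2$ at $x=25$ and becomes comparable to it near $x=55$. By Eq. (21), the range $x>55$ supplies about 17% of $J$, so most of the annihilation takes place in kinetic equilibrium. At points B and C decoupling occurs later and this fraction is smaller.
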